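\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{coro}[thm]{Corollary}

\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\dist}{dist}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Sn}{\mathbb{S}^{n-1}}
\newcommand{\eps}{\varepsilon}
\newcommand{\dd}{\mathrm{d}}

\title[Tomography with planar detectors: direct proofs]{Direct proofs of sharp uniqueness and stability in photoacoustic tomography with planar detectors}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Stefanov and Yang found sharp conditions under which integrals of an acoustic wave over planes tangent to a sphere determine its source, uniquely and stably, when the speed is variable. We give short proofs of these theorems, for full and for partial data. The uniqueness proof quotes neither Tataru's theorem nor a support theorem for the Radon transform. The stability proof uses no Fourier integral operators.
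\end{abstract}
\maketitle

\section{Introduction}

In thermoacoustic and photoacoustic tomography, a short electromagnetic pulse heats a body, the body emits ultrasound, and one tries to image the initial pressure $f$ from the sound recorded outside. The pressure solves
\begin{equation}\label{IVP}
(\partial_t^2-c^2(x)\Delta)u=0\quad\text{in }\R\times\R^n,\qquad u|_{t=0}=f,\qquad \partial_tu|_{t=0}=0.
\end{equation}
We take $f\in H^1_0(\Omega)$, where $\Omega$ is a smooth open set with $\overline\Omega\subset B(0,1)$. The speed $c$ is smooth, positive, and equal to $1$ outside $\Omega$. For point detectors, sharp uniqueness and stability conditions are due to Stefanov and Uhlmann \cite{SU}.

A planar detector records only the integral of the pressure over a plane $\pi_\omega=\{x\cdot\omega=1\}$. The data are
\[
Mf(t,\omega)=\int_{\pi_\omega}u(t,x)\,\dd S(x),\qquad 0<t<T,\quad \omega\in\Gamma,
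\]
with $\Gamma\subset\Sn$ open and nonempty. If the detector reflects sound, one solves \eqref{IVP} in the half-space $x\cdot\omega<1$ with the Neumann condition on $\pi_\omega$. The integral of that solution over $\pi_\omega$ is denoted by $Nf(t,\omega)$.

For a variable speed, this problem was solved by Stefanov and Yang \cite{SY}. Their uniqueness proof reduces it to two deep results: the local support theorem of Boman and Quinto \cite{BQ}, and Tataru's unique continuation theorem \cite{Tat}. The first comes from analytic microlocal analysis. The second, which sharpened earlier work of Robbiano \cite{Rob} and H\"ormander \cite{Hor}, rests on a Carleman estimate with a nonlocal weight; see \cite{LL} for an exposition in the time-independent case. For stability, they construct a parametrix, show that $M$ is a Fourier integral operator, and compute its canonical relation. Related problems are treated in \cite{SB}, for radiation fields, and in \cite{NHKD}, where the wave is known outside $\Omega$ at one instant.

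We reprove the uniqueness theorems of \cite{SY} for $M$ and $N$ in Theorems~\ref{thm_M} and~\ref{thm_N}, and the stability theorems for $M$ in Theorem~\ref{thm_stab} and Corollary~\ref{cor_stab}. There are three simplifications. First, the support theorem is replaced by a few lines about moments, following an idea of Strichartz \cite{Str}. Second, unique continuation in the sharp time is proved from scratch in Section~\ref{sec_UC}, by one energy identity for the heat equation. The whole uniqueness proof is then free of microlocal and complex analysis. Third, the Fourier transform in time of the localized data turns out to be, up to a phase, the Fourier transform of a pseudodifferential operator applied to $u(T,\cdot)$. Stability then follows from one commutator computation. The resulting estimate is slightly stronger than that of \cite{SY}, as it involves no derivatives in $\omega$.

We do not revisit the other results of \cite{SY}: the microlocal description of $M$ and $N$, the transfer of stability from $M$ to $N$ under an additional geometric hypothesis, and time reversal.

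\section{Preliminaries}

Distances and geodesics refer to the metric $g=c^{-2}\dd x^2$. So do the gradient $\nabla$, the Hessian $\nabla^2$, and the inner products and lengths of gradients. The symbols $x\cdot\xi$, $|x|$ and $|\xi|$ keep their Euclidean meaning. With $L=c^2\Delta$ and $\dd\mu=c^{-2}\dd x$, Green's formula reads
\begin{equation}\label{green}
\int (Lv)w\,\dd\mu=-\int\langle\nabla v,\nabla w\rangle\,\dd\mu .
\end{equation}
The solution $u(t)=\cos(t\sqrt{-L})f$ of \eqref{IVP} is even in $t$ and belongs to $C(\R;H^1)\cap C^1(\R;L^2)$. By the spectral theorem,
\begin{equation}\label{low}
\|u(t)\|_{L^2}+\|u_t(t)\|_{H^{-1}}\le C\|f\|_{L^2},\qquad t\in\R.
\end{equation}
By finite speed of propagation, $u(t,x)=0$ when $\dist(x,\supp f)>|t|$.

Set $d_0=1-\max_{\overline\Omega}|x|>0$, so that $\dist(\overline\Omega,\pi_\omega)\ge d_0$. Then $Mf=0$ for $0\le t\le d_0$, and we extend $Mf$ by zero to $t<0$. Let $Rv(p,\omega)=\int_{x\cdot\omega=p}v\,\dd S$ be the Radon transform. For fixed $\omega$, the function $U(t,p)=R[u(t)](p,\omega)$ solves $U_{tt}=U_{pp}$ in $p>1-d_0$, with zero Cauchy data there. By d'Alembert's formula, it depends only on $t-p$ in that region when $t\ge0$. Hence, as observed in \cite{SY},
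\begin{equation}\label{out}
R[u(t)](p,\omega)=Mf(t+1-p,\omega),\qquad t\ge0,\quad p\ge1 .
\end{equation}

In Section~\ref{sec_stab} only, we use three basic facts about pseudodifferential operators with symbols in $S^m_{1,0}$ on $\R^n$; see \cite[Chapters II and III]{Tay}. They are the symbol expansion of products and adjoints, the continuity $H^r\to H^{r-m}$, and the elliptic estimate
\begin{equation}\label{ell}
\|f\|_{H^1}\le C\big(\|Qf\|_{L^2}+\|f\|_{L^2}\big),\qquad \supp f\subset K.
\end{equation}
The last one holds when $Q$ has order one and its homogeneous principal symbol has no zeros over the compact set $K$.

\section{Uniqueness}

The points from which a signal can reach a detector before time $T$ form the open set
\[
\Omega_\Gamma=\{x:\ \dist(x,\pi_\omega)<T\text{ for some }\omega\in\Gamma\}.
\]
It contains $\Omega$ as soon as $T>T_0:=\sup_{x\in\Omega}\inf_{\omega\in\Gamma}\dist(x,\pi_\omega)$.

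\begin{thm}\label{thm_M}
We have $Mf=0$ on $(0,T)\times\Gamma$ if and only if $f=0$ in $\Omega_\Gamma$. Thus the data determine $f$ in $\Omega_\Gamma$ and leave it arbitrary in $\Omega\setminus\overline{\Omega_\Gamma}$. For $T>T_0$ they determine $f$.
\end{thm}

\begin{proof}
The ``if'' part is finite speed of propagation. Conversely, let $Mf=0$ on $(0,T)\times\Gamma$, fix $|t|<T$, and put $v=u(t)$. This function has compact support. By \eqref{out} and evenness in $t$, we have $Rv=0$ on $[1,\infty)\times\Gamma$.

Fix $\omega\in\Gamma$ and $h\in C_0^\infty((1,\infty))$, and let $h_k$ be the $k$-th primitive of $h$ that vanishes to the left of $\supp h$. For all $\xi\in\R^n$ close to $\omega$,
\[
\int h_k(x\cdot\xi)v(x)\,\dd x=\int h_k(|\xi|p)\,Rv(p,\xi/|\xi|)\,\dd p=0 .
\]
Applying $\partial_\xi^\beta$ with $|\beta|=k$ at $\xi=\omega$, we get $\int x^\beta h(x\cdot\omega)v(x)\,\dd x=0$ for every $\beta$. By the Weierstrass approximation theorem, $h(x\cdot\omega)v=0$.

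So $u=0$ for $|t|<T$, $x\cdot\omega>1$. By Theorem~\ref{thm_UC} below, $f=0$ in $\{x:\dist(x,y)<T\}$ whenever $y\cdot\omega>1$ and $\omega\in\Gamma$. These sets cover $\Omega_\Gamma$.
\end{proof}

Reflecting detectors are handled by the method of images, as in \cite{SY}.

\begin{thm}\label{thm_N}
Theorem~\ref{thm_M} also holds for $N$.
\end{thm}

\begin{proof}
Let $f\ne0$ and $\ell=\inf_{\omega\in\Gamma}\dist(\supp f,\pi_\omega)$, so that $f=0$ in $\Omega_\Gamma$ exactly when $T\le\ell$. Fix $\omega\in\Gamma$, and write $x^*$ for the mirror image of $x$ in $\pi_\omega$. For $x\in\overline\Omega$ we have $\dist(x^*,\supp f)\ge\ell+d_0$. Hence, for $t<\ell+d_0$, the function $u(t,x^*)$ vanishes near $\overline\Omega$, and $u(t,x)+u(t,x^*)$ solves the Neumann problem. This gives
\[
Nf=2Mf\quad\text{on }(0,\ell+d_0)\times\Gamma .
\]
If $T\le\ell$, then $Nf=0$ on $(0,T)\times\Gamma$. Conversely, if $Nf=0$ there, then Theorem~\ref{thm_M} yields $\min(T,\ell+d_0)\le\ell$, that is, $T\le\ell$.
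\end{proof}

\subsection{Unique continuation}\label{sec_UC}

It remains to prove the following case of Tataru's theorem.

\begin{thm}\label{thm_UC}
If the solution $u$ of \eqref{IVP} vanishes near $(-T,T)\times\{y\}$, then it vanishes for $|t|+\dist(x,y)<T$.
\end{thm}

The Gaussian average in $t$ turns a wave into a solution of the heat equation, with a new time $s>0$. If the wave vanishes for $t^2<4\varphi(x)$, the average is $O(e^{-\varphi(x)/s})$. We improve this exponent by an energy identity, and then return to the wave.

The separate devices are classical. The Gaussian average is Kannai's transform \cite{Kan}, and Gaussian transforms in time also underlie \cite{Rob,Hor,Tat}. Singular weights of this type, and the splitting of the conjugated operator into two parts, are standard in parabolic Carleman estimates; see, e.g., \cite{FI}. The way back is Phragm\'en's formula, used in the same manner in \cite[VI.5]{Yos}. The point here is that together they reach the sharp time.

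\begin{lemma}\label{lem}
Let $u$ be a real smooth solution of $u_{tt}=Lu$ in $\R\times\R^n$, bounded together with each of its derivatives. Let $\varphi$ be real and smooth near $x_0$, and put $V=|\nabla\varphi|^2-\varphi$. Assume that for some constant $b>1$,
\begin{equation}\label{cond}
(b-1)g+2\nabla^2\varphi>0\quad\text{and}\quad\langle\nabla\varphi,\nabla V\rangle-bV>0\qquad\text{at }x_0 .
\end{equation}
If $t^2\ge4\varphi(x)$ for all $(t,x)\in\supp u$ with $x$ near $x_0$, then $t^2>4\varphi(x_0)$ for all $(t,x_0)\in\supp u$.
\end{lemma}

\begin{proof}
Subtract $|x-x_0|^4$ from $\varphi$; this changes neither \eqref{cond} nor the conclusion. Then there is a closed ball $B=\{|x-x_0|\le2\eta\}$ on which both inequalities \eqref{cond} hold, and such that $t^2/4\ge\varphi(x)+|x-x_0|^4$ for $(t,x)\in\supp u$, $x\in B$. The function
\[
w(s,x)=(4\pi s)^{-1/2}\int e^{-t^2/4s}u(t,x)\,\dd t,\qquad s>0,
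\]
solves $w_s=Lw$, and each of its derivatives is the same average of a derivative of $u$. For $a\ge0$, the mass of the Gaussian in $|t|\ge a$ is at most $e^{-a^2/4s}$. Therefore
\begin{equation}\label{decay}
|\partial_{s,x}^\beta w|\le C_\beta\, e^{-(\varphi+|x-x_0|^4)/s},\qquad x\in B .
\end{equation}

\emph{The weight.} Let $0<\delta<\eta^4$ be a small number, fixed below. Take a real cutoff $\zeta(s,x)\in C_0^\infty$, supported in $(-\delta,\delta)\times B$ and equal to $1$ for $|s|\le\delta/2$, $|x-x_0|\le\eta$. For $\eps>0$ set
\[
m(s)=\frac{s-\eps}{s+\eps},\qquad \Phi=\frac{\varphi+\delta m}{s},\qquad z=s^{-b}e^{\Phi}\zeta w .
\]
We have $|m|\le1$, and $sm'$, $s^2m''$ are bounded uniformly in $\eps$. Since $m(0)=-1$, estimate \eqref{decay} shows that $z$ and its derivatives decay exponentially as $s\to0$. So no boundary terms appear below. The product rule gives
\[
F:=s^{2-b}e^\Phi(L-\partial_s)(\zeta w)=Sz-sXz,
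\]
where
\begin{align*}
Sz&=s^2Lz+Wz,& W&=|\nabla\varphi|^2+s^2\Phi_s=V+\delta(sm'-m),\\
Xz&=sz_s+bz+Yz,& Yz&=2\langle\nabla\varphi,\nabla z\rangle+(L\varphi)z .
\end{align*}
On the support of $F$, either $s\ge\delta/2$ or $|x-x_0|^4\ge\eta^4>\delta$. Hence \eqref{decay} gives $|F|\le Cs$, and so
\begin{equation}\label{upper}
-Sz\,Xz=-F\,Xz-s(Xz)^2\le F^2/(4s)\le Cs,
\end{equation}
with constants independent of $\eps$.

\emph{The energy identity.} Integrate over $(0,\delta)\times B$ with respect to $\dd\nu=\dd\mu\,\dd s/s$. Integration by parts in $s$ and \eqref{green} give
\begin{align*}
-\int Sz\cdot sz_s\,\dd\nu&=\int\Big(-s^2|\nabla z|^2+\tfrac12sW_s\,z^2\Big)\dd\nu,\\
-\int Sz\cdot bz\,\dd\nu&=\int\Big(bs^2|\nabla z|^2-bWz^2\Big)\dd\nu,\\
-\int Sz\cdot Yz\,\dd\nu&=\int\Big(2s^2\nabla^2\varphi(\nabla z,\nabla z)-\tfrac12s^2(L^2\varphi)z^2+\langle\nabla\varphi,\nabla V\rangle z^2\Big)\dd\nu .
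\end{align*}
For the third line, use $\nabla W=\nabla V$, $\;zYz=\langle\nabla\varphi,\nabla(z^2)\rangle+(L\varphi)z^2$, and
\begin{multline*}
\langle\nabla z,\nabla Yz\rangle=2\nabla^2\varphi(\nabla z,\nabla z)+\tfrac12\langle\nabla L\varphi,\nabla(z^2)\rangle\\
+\big[\langle\nabla\varphi,\nabla|\nabla z|^2\rangle+(L\varphi)|\nabla z|^2\big],
\end{multline*}
in which the square bracket integrates to zero. Adding the three lines and using \eqref{upper}, we obtain
\[
\int s^2\big((b-1)g+2\nabla^2\varphi\big)(\nabla z,\nabla z)\,\dd\nu
+\int\big(\langle\nabla\varphi,\nabla V\rangle-bV+O(\delta)\big)z^2\,\dd\nu\le C .
\]
The term $O(\delta)$ is uniform in $\eps$ and does not involve $u$. By \eqref{cond}, we may fix $\delta$ so small that this implies $\int z^2\,\dd\nu\le C$ for all $\eps$. As $\eps\to0$, $m$ increases to $1$, and monotone convergence gives
\begin{equation}\label{gain}
\int_0^{\delta/2}\big|s^{-b}e^{(\varphi(x)+\delta)/s}w(s,x)\big|^2\,\frac{\dd s}{s}<\infty
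\end{equation}
for almost every $x$ with $|x-x_0|<\eta$.

\emph{Back to the wave.} Fix such an $x$, and let $a>0$ satisfy $a^2<4(\varphi(x)+\delta)$. By \eqref{gain}, the function $G(s)=\int e^{(a^2-t^2)/4s}u(t,x)\,\dd t$ belongs to $\mathcal H=L^2((0,\delta/2),\dd s/s)$. Expanding the outer exponential, we find
\[
\int\Big(1-\exp\big(-e^{(a^2-t^2)/4s}\big)\Big)u(t,x)\,\dd t=\sum_{k\ge1}\frac{(-1)^{k-1}}{k!}\,G(s/k).
\]
The right side is in $\mathcal H$, because $\|G(\cdot/k)\|_{\mathcal H}\le\|G\|_{\mathcal H}$. By dominated convergence, the left side tends to $\int_{-a}^au(t,x)\,\dd t$ as $s\to0$. Since $\dd s/s$ has infinite mass near $0$, this limit must vanish:
\[
\int_{-a}^au(t,x)\,\dd t=0 .
\]
Differentiating in $a$, we get $u(a,x)+u(-a,x)=0$. The same argument applies to $u_t$, with the same $\eta$ and $\delta$, and the last display then reads $u(a,x)-u(-a,x)=0$. By continuity, $u=0$ in the open set where $|x-x_0|<\eta$ and $t^2<4(\varphi(x)+\delta)$.
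\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm_UC}]
We may assume that $u$ is real. We may also mollify it in $t$, at the cost of an arbitrarily small decrease of $T$. By \eqref{low}, each $\partial_t^jL^ku=\partial_t^{j+2k}u$ is then bounded in $L^2(\R^n)$ uniformly in $t$. By elliptic regularity and Sobolev embedding, $u$ is as in Lemma~\ref{lem}.

Suppose the theorem fails. Then, for $\theta(t)=\sqrt{t^2+\eps^2}$ with $\eps>0$ small, the minimum of $\theta(t)+\dist(x,y)$ over $\supp u$ is less than $T$. Let it be attained at $(t_0,x_0)$. Since $|t_0|<T$, we have $x_0\ne y$. Following Calabi's well-known trick, choose $y'\neq x_0$ on a shortest geodesic from $x_0$ to $y$, so close to $x_0$ that
\[
\rho(x)=\dist(x_0,y')-\dist(x,y')
\]
is smooth near $x_0$. There $|\nabla\rho|=1$, and $\rho(x_0)=0$. Put $\tau=t-t_0$ and $\sigma=\theta'(t_0)\in(-1,1)$. The triangle inequality, minimality, and the boundedness of $\theta''$ give, on $\supp u$,
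\begin{equation}\label{touch}
\rho(x)\le\dist(x_0,y)-\dist(x,y)\le\theta(t)-\theta(t_0)\le\sigma\tau+C_0\tau^2 .
\end{equation}

Because $\sigma^2(2-\sigma^2)=1-(1-\sigma^2)^2<1$, we can choose $\kappa>2-\sigma^2$, and then $b>1$, such that
\[
\kappa\sigma^2<1,\qquad \kappa-1>b(1-\sigma^2).
\]
For a small $\alpha>0$, define $\varphi$ by $4\varphi=\sigma^2\alpha^2+2\alpha\rho+\kappa\rho^2$. Then
\[
2\nabla\varphi=(\alpha+\kappa\rho)\nabla\rho,\qquad 4V=(1-\sigma^2)\alpha^2+(\kappa-1)(2\alpha\rho+\kappa\rho^2).
\]
At $x_0$ this yields
\[
2\nabla^2\varphi=\kappa\,\dd\rho\otimes\dd\rho+\alpha\nabla^2\rho,\qquad
\langle\nabla\varphi,\nabla V\rangle-bV=\tfrac14\alpha^2\big(\kappa-1-b(1-\sigma^2)\big).
\]
We can therefore fix $\alpha$ so small that \eqref{cond} holds and
\[
q:=2\alpha C_0+\kappa(|\sigma|+3\alpha C_0)^2<1.
\]

We claim that $(\tau+\sigma\alpha)^2\ge4\varphi(x)$ on $\supp u$ for $x$ near $x_0$, that is,
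\[
\tau^2+2\alpha\sigma\tau\ge2\alpha\rho+\kappa\rho^2 .
\]
If $|\tau|\ge3\alpha$, the left side is at least $3\alpha^2$, while the right side tends to $0$ as $x\to x_0$. If $|\tau|\le3\alpha$, note that the right side increases with $\rho$ for $\rho>-\alpha/\kappa$. By \eqref{touch}, it is thus at most $2\alpha\sigma\tau+q\tau^2$. This proves the claim.

Equality holds in the claim at the point $(t_0,x_0)\in\supp u$. This contradicts Lemma~\ref{lem}, applied with $\tau+\sigma\alpha$ as the time variable.
\end{proof}

\section{Stability}\label{sec_stab}

Stability depends on which rays meet a detector at a right angle. Let $\gamma$ be a unit speed geodesic with $\gamma(0)\in\overline\Omega$. We say that $\gamma$ is \emph{recorded at} $(t,\omega)$ if it meets $\pi_\omega$ perpendicularly at the time $t>0$. In that case $t\ge d_0$. Also $\dot\gamma(t)=\omega$, since otherwise the past of $\gamma$ would be a half-line in $x\cdot\omega>1$. Consequently,
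\begin{equation}\label{ray}
\dot\gamma(T)=\omega,\qquad T+1-\gamma(T)\cdot\omega=t\qquad\text{for all }T\ge t .
\end{equation}
The \emph{reverse} of $\gamma$ is the geodesic $t\mapsto\gamma(-t)$. We measure the data in the norms
\[
\|h\|_r^2=\int_{\Sn}\|h(\cdot,\omega)\|_{H^r(\R)}^2\,\dd\omega,\qquad r\ge0,
\]
which are dominated by those of $H^r(\R\times\Sn)$.

\begin{thm}\label{thm_stab}
Let $K\subset\overline\Omega$ and $\Gamma_K\subset\Sn$ be compact, and let $E=[d_0,T_1]\times\Gamma_K$. Assume that for each unit speed geodesic issued from $K$, either it or its reverse is recorded at a point of $E$. If $\chi\in C_0^\infty(\R\times\Sn)$ is real and positive on $E$, then
\[
\|f\|_{H^1}\le C\|\chi Mf\|_{(n+1)/2}\qquad\text{for all }f\in H^1_0(\Omega)\text{ with }\supp f\subset K .
\]
\end{thm}

The first step of the proof is a localized Fourier slice theorem, in the spirit of Quinto's work on limited data \cite{Q}. The second is the commutator argument behind Egorov's theorem. The last is the usual compactness argument, as in \cite{SU,SY}.

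\begin{proof}
We may assume that $f$ is real. Fix $T>T_1$. Choose $0\le\psi\in C_0^\infty((0,T)\times\Sn)$, equal to $1$ on $E$ and supported where $\chi>0$. Choose $0\le\zeta\in C_0^\infty(\R^n)$, equal to $1$ where $\dist(x,\overline\Omega)\le T$. Let $\mathcal G_t$ be the Hamiltonian flow of $c(x)|\xi|$, that is, the unit speed geodesic flow. Set
\[
a_T(x,\xi)=\zeta(x)\,\psi\Big(T+1-\frac{x\cdot\xi}{|\xi|},\frac{\xi}{|\xi|}\Big),\qquad a_t=a_T\circ\mathcal G_{T-t},\quad 0\le t\le T .
\]
These functions are smooth for $\xi\ne0$, homogeneous of degree $0$ in $\xi$, and compactly supported in $x$. Let $\vartheta(\xi)$ be smooth, equal to $0$ near the origin and to $1$ for large $\xi$. The formula
\[
\widehat{A_tv}(\xi)=\vartheta(\xi)\int e^{-ix\cdot\xi}a_t(x,\xi)v(x)\,\dd x
\]
defines a smooth family of pseudodifferential operators of order $0$ with principal symbols $a_t$.

\emph{From the data to the wave at time $T$.} Let $j=0,1$ and $\lambda>0$. Integrating first over the planes $x\cdot\omega=T+1-t$ and using \eqref{out}, we get the exact identity
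\[
\int e^{-i\lambda x\cdot\omega}a_T(x,\omega)\,\partial_t^ju(T,x)\,\dd x
=e^{-i\lambda(T+1)}\int e^{i\lambda t}\psi(t,\omega)\,\partial_t^jMf(t,\omega)\,\dd t .
\]
Plancherel's theorem, in the polar coordinates $\xi=\lambda\omega$, now gives
\begin{equation}\label{slice}
\|A_T\partial_t^ju(T)\|_{H^{1-j}}\le C\|\psi\,\partial_t^jMf\|_{(n+1)/2-j}\le C\|\chi Mf\|_{(n+1)/2},
\end{equation}
the second inequality because $\chi>0$ on $\supp\psi$.

\emph{From time $T$ to time $0$.} Let $J=(1-\Delta)^{1/2}$ and $\Lambda=c^{3/2}Jc^{-1/2}$. This operator has principal symbol $c|\xi|$, and it is self-adjoint in $L^2(\dd\mu)$ with domain $H^1$. Modulo order $0$, both $JcJ$ and $c^{1/2}J^2c^{1/2}$ have the symbol $c|\xi|^2-i\xi\cdot\partial_xc$. It follows that $\Lambda^2+L$ has order $0$. The function $v=\Lambda u+iu_t$ satisfies
\[
(\partial_t+i\Lambda)A_tv=iA_t(\Lambda^2+L)u+[\partial_t+i\Lambda,A_t]v,\qquad v(0)=\Lambda f .
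\]
The commutator has order $-1$, uniformly in $t\in[0,T]$, since $\partial_ta_t+\{c|\xi|,a_t\}=0$. By \eqref{low}, the right side is thus bounded in $L^2$ by $C\|f\|_{L^2}$. Duhamel's formula for the unitary group $e^{-it\Lambda}$ yields
\begin{equation}\label{transport}
\|A_0\Lambda f\|_{L^2}\le C\big(\|A_Tv(T)\|_{L^2}+\|f\|_{L^2}\big)\le C\big(\|\chi Mf\|_{(n+1)/2}+\|f\|_{L^2}\big).
\end{equation}
In the last step we used \eqref{slice} and the boundedness of $[A_T,\Lambda]$ in $L^2$.

\emph{Ellipticity.} The linear operator $Qh=A_0\Lambda h+\overline{A_0\Lambda\bar h}$ has principal symbol
\[
c(x)|\xi|\big(a_0(x,\xi)+a_0(x,-\xi)\big).
\]
If the geodesic issued from $x\in K$ in the direction $\xi$ is recorded at $(t,\omega)\in E$, then $a_0(x,\xi)=\psi(t,\omega)=1$ by \eqref{ray}. As $a_0\ge0$, the hypothesis makes $Q$ elliptic over $K$. Since $f$ is real, $Qf=2\operatorname{Re}A_0\Lambda f$. So \eqref{ell} and \eqref{transport} give
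\begin{equation}\label{fred}
\|f\|_{H^1}\le C\big(\|\chi Mf\|_{(n+1)/2}+\|f\|_{L^2}\big).
\end{equation}

\emph{Removing the last term.} If the theorem were false, there would be real $f_k\in H_0^1(\Omega)$, supported in $K$, with $\|f_k\|_{H^1}=1$ and $\|\chi Mf_k\|_{(n+1)/2}\to0$. A subsequence converges in $L^2$. By \eqref{fred} applied to differences, it converges in $H^1$, to some $f\ne0$ supported in $K$. By the trace theorem, $Mf_k\to Mf$ locally uniformly along it, so $\chi Mf=0$. Now $\chi>0$ near $E$, and $Mf=0$ for $t\le d_0$. Hence $Mf=0$ on $(0,T')\times\Gamma'$ for some $T'>T_1$ and some open $\Gamma'\supset\Gamma_K$. Every point of $K$ lies within distance $T_1$ of a plane $\pi_\omega$ with $\omega\in\Gamma_K$. Theorem~\ref{thm_M} therefore gives $f=0$, a contradiction.
\end{proof}

The full and partial data estimates of \cite{SY} are special cases. The cutoffs there are taken positive down to $t=0$. This makes no difference, because $Mf=0$ for $t\le d_0$.

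\begin{coro}\label{cor_stab}
The estimate
\[
\|f\|_{H^1(\Omega)}\le C\|\chi Mf\|_{H^{(n+1)/2}((0,T)\times\Gamma)}
\]
holds for all $f\in H_0^1(\Omega)$ supported in $K$ in each of the following cases.

\textup{(a) Full data.} Here $K=\overline\Omega$, $\Gamma=\Sn$, and $g$ is non-trapping. For a unit speed geodesic issued from $\Omega$, let $t_-<0<t_+$ be the times at which it meets one of the planes $\pi_\omega$ perpendicularly. We assume that $T>T_1:=\frac12\sup(t_+-t_-)$, and that $\chi\in C_0^\infty((0,T))$ is real and positive on $[d_0,T_1]$.

\textup{(b) Partial data.} Here $K\subset\overline\Omega$ is compact, and each unit speed geodesic issued from $K$, or its reverse, is recorded in $(0,T)\times\Gamma$. The same then holds with $[d_0,T_1]\times\Gamma_K$ in place of $(0,T)\times\Gamma$, for some $T_1<T$ and some compact $\Gamma_K\subset\Gamma$. We take any real $\chi\in C_0^\infty((0,T)\times\Gamma)$ that is positive on such a set.
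\end{coro}

\begin{proof}
By \eqref{ray}, and because geodesics are straight in $x\cdot\omega\ge1$, a geodesic is recorded in $(0,T)\times\Gamma$ exactly when $\omega=\dot\gamma(T)/|\dot\gamma(T)|$ lies in $\Gamma$ and $\gamma(T)\cdot\omega>1$. This is an open condition on $(\gamma(0),\dot\gamma(0))$, and \eqref{ray} shows that the point $(t,\omega)$ depends continuously on $(\gamma(0),\dot\gamma(0))$. In case (b), compactness of the unit sphere bundle over $K$ now provides $T_1$ and $\Gamma_K$. In case (a), we have $\min(t_+,-t_-)\le T_1$ over $\Omega$, hence over $\overline\Omega$ by continuity, and we take $\Gamma_K=\Sn$. Theorem~\ref{thm_stab} applies in both cases.
\end{proof}

\end{document}
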